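\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{tikz-cd}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{discussion}[equation]{Discussion}
\newtheorem{setup}[equation]{Setup}

\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakn}{\mathfrak n}
\newcommand{\frakM}{\mathfrak M}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
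\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rees}{\mathscr R}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\homology}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Blow-ups and Lipman's vanishing for finitely supported ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F17; 13B22; 13A35; 13H05}
\keywords{Finitely supported ideals, adjoint ideals, Kawamata-Viehweg
vanishing, trace maps}

\begin{abstract}
We prove Lipman's vanishing conjecture for finitely supported ideals.
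Let $R$ be a regular local ring of any dimension and any characteristic,
possibly mixed. Let $Y \to \Spec R$ be a composite of blow-ups at closed
points and $I$ an ideal that becomes invertible on $Y$. We show that
$\homology^i(Y, I\omega_Y) = 0$ for all $i>0$, and prove the corresponding
Kawamata-Viehweg vanishing for $\QQ$-divisors. In residue characteristic
$p>0$, the conjecture was known if $\dim R \leq 3$, or if $p \geq \dim R-1$
and all the centres are rational points. For blow-ups along arbitrary regular
centres, we obtain vanishing in every degree greater than the dimensions of
the closed fibres of the centres. We also show that Kodaira vanishing passes
from a regular projective variety to its blow-ups at points, and we establish
the properties of adjoints of finitely supported ideals that Lipman had
asserted.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\frakm)$ be a regular local ring of dimension $d \geq 2$ and of
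arbitrary characteristic. An $R$-ideal $I$ of finite colength is
\emph{finitely supported} if there is a composite $Y \to \Spec R$ of blow-ups
at closed points such that $I\calO_Y$ is invertible. Write $\omega_Y$ for the
relative canonical sheaf. Our aim is to prove Lipman's vanishing conjecture
for these ideals, which says that $\homology^i(Y, I\omega_Y)=0$ for all $i>0$.

J.~Lipman~\cite[(2.2)]{Lip94} proposed this vanishing, for blow-ups along
arbitrary regular centres, as a route to Brian\c con-Skoda theorems for
adjoint ideals. For rings containing $\QQ$ it holds by the work of
S.~D.~Cutkosky~\cite[Appendix]{Lip94} and T.~Murayama~\cite{Mur25}.
M.~Kummini and S.~K.~Masuti~\cite{KM15} proved a related vanishing on
three-dimensional normalized blow-ups. The finitely supported case is the
main assertion of~\cite{Lip08}. However, \cite[Theorem~2.1]{Lip08}, from which
it was deduced, is false; see S.~Ishii~\cite{Ish26}, who restates the assertion
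as~\cite[Conjecture~1.2]{Ish26}. In residue characteristic $p>0$, the best
results that we know of are hers. She proved the conjecture when $d \leq 3$
\cite[Theorem~2.4]{Ish26}. She also proved it, together with its extension to
$\QQ$-divisors, when $p \geq d-1$ and all the centres are rational over
$R/\frakm$~\cite[Theorem~3.1]{Ish26}. Our first result removes all these
restrictions.

\begin{theorem}
\label{theorem:points}
Let $R$ be a regular local ring and $Y \to \Spec R$ a composite of blow-ups at
closed points. Let $L$ be a nef $\QQ$-divisor on $Y$ whose fractional part is
supported on the exceptional divisor. Then
\[
\homology^i(Y, \omega_Y(\up{L})) = 0 \quad\text{for all } i>0.
\]
In particular, if $I$ is an $R$-ideal such that $I\calO_Y$ is invertible, then
$\homology^i(Y, I\omega_Y)=0$ for all $i>0$.
\end{theorem}

This is a special case of a statement about centres of any dimension. By a
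\emph{tower} of \emph{length} $r$ over a regular integral scheme $X$, we mean
a sequence
\[
Y = X_r \to X_{r-1} \to \cdots \to X_0 = X
\]
in which $X_{j+1}$ is the blow-up of $X_j$ along a regular closed subscheme
$C_j$ of codimension at least two. The \emph{centres} $C_j$ may be
disconnected or empty. Say that a $\QQ$-divisor on $Y$ is \emph{adapted} to
the tower if, for each $0 \leq j \leq r$, the fractional part of its
push-forward to $X_j$ has simple normal crossings support. Every integral
divisor is adapted.

\begin{theorem}
\label{theorem:local}
Let $R$ be a regular local ring and $Y \to \Spec R$ a tower. Let $s \geq 0$ be
an integer such that the closed fibre of every centre has dimension at most
$s$. Let $L$ be a nef $\QQ$-divisor on $Y$ that is adapted to the tower. Then
$\homology^i(Y, \omega_Y(\up{L})) = 0$ for all $i>s$.
\end{theorem}

Thus all the higher cohomology vanishes whenever the centres are finite over
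$R$. For $s=1$ the range $i>s$ cannot be enlarged, in any prime
characteristic; see Example~\ref{example:sharp}. We prove
Theorem~\ref{theorem:local} by induction on the length, simultaneously with
the following comparison theorem.

\begin{theorem}
\label{theorem:comparison}
Let $T$ be a complete local ring, for instance a field, and $X$ a regular
integral scheme that is projective over $T$. Let $\pi : Y \to X$ be a tower and
$s \geq 0$ an integer such that the closed fibre over $T$ of every centre has
dimension at most $s$. Let $L$ be a nef and big $\QQ$-divisor on $Y$ that is
adapted to the tower. Then the natural map
\[
\homology^i(Y, \omega_Y(\up{L})) \longrightarrow
\homology^i(X, \omega_X(\up{\pi_*L}))
\]
is an isomorphism for all $i>s$.
\end{theorem}

The two groups need not vanish, since Kodaira vanishing can fail on $X$. When
it does hold on $X$, we get the following.

\begin{corollary}
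\label{corollary:kodaira}
Let $X$ be a regular projective variety over a field and $Y \to X$ a composite
of blow-ups at closed points. Suppose that
$\homology^i(X, \omega_X \otimes \calL)=0$ for all $i>0$ and all ample
(respectively, nef and big) invertible sheaves $\calL$. Then the same holds on
$Y$. In particular, both statements hold on every iterated blow-up of $\PP^n$
at closed points.
\end{corollary}

Write $\widetilde{I}$ for the adjoint of $I$ in the sense
of~\cite{Lip94}. In the next theorem,
\eqref{theorem:adjoints:skoda} is the conjecture~\cite[(1.6)]{Lip94} for
finitely supported ideals, \eqref{theorem:adjoints:transform} was asserted
in~\cite{Lip08}, and \eqref{theorem:adjoints:length} is a formula of
Hoskin-Deligne type. The idea of deriving such statements from a vanishing
theorem is Lipman's. We give complete proofs, which do not depend
on~\cite{Lip08}.

\begin{theorem}
\label{theorem:adjoints}
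Let $(R,\frakm)$ be a regular local ring of dimension $d \geq 2$ and $I$ a
finitely supported ideal. Let $P_1, \ldots, P_r$ be the centres of a sequence
of blow-ups at closed points that makes $I$ invertible, and $e_j$ the order of
the transform of $I$ at $P_j$. Then:
\begin{enumerate}
\item \label{theorem:adjoints:skoda}
$\widetilde{I^n} = I\,\widetilde{I^{n-1}}$ for all $n \geq d$.
\item \label{theorem:adjoints:transform}
$\widetilde{I}$ is finitely supported. Its transform at $P_j$ is the adjoint of
the transform of $I$, and has order $\max\{e_j-d+1, 0\}$.
\item \label{theorem:adjoints:length}
$\length(R/\widetilde{I}) = \sum_{j=1}^r [\kappa(P_j):R/\frakm]\binom{e_j}{d}$.
\end{enumerate}
\end{theorem}

Our starting point is the method of N.~Kotal and
M.~Kummini~\cite[Section~3]{KK23}, which builds on the work of N.~Hara,
K.-i.~Watanabe and K.-i.~Yoshida~\cite{HWY02}. For a Cohen-Macaulay normalized
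Rees algebra $\overline{\Rees}$ in characteristic $p$, with homogeneous maximal
ideal $\frakM$, they use the exact sequences
\begin{equation}
\label{equation:KK}
0 \to \left[\homology^d_{\overline{\Rees}_+}(\overline{\Rees})\right]_{-n}
\to \homology^d_\frakm(R)t^{-n} \to
\left[\homology^{d+1}_{\frakM}(\overline{\Rees})\right]_{-n} \to 0,
\qquad n \geq 1,
\end{equation}
and their compatibility with the maps $cF^e$ to express the $F$-rationality of
$\overline{\Rees}$ in terms of test ideals. When $R$ is complete, the Matlis
dual of~\eqref{equation:KK} is
\[
0 \to [\omega_{\overline{\Rees}}]_n \to R \to
R/[\omega_{\overline{\Rees}}]_n \to 0,
\]
and the maps $cF^e$ become trace maps. The $F$-rationality of
$\overline{\Rees}$ is a question about the surjectivity of the traces on the
left terms. On the right terms they are surjective as soon as they are so on
$R$, whatever the singularities of $\overline{\Rees}$ are.

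We use this observation on the first blow-up of $\Spec R$. There the right
terms form a sheaf, whose cohomology accounts for the only obstruction to
vanishing. Hence the obstruction lies in the image of every trace map, and
positivity forces it to be zero. A surjective trace is used in a similar way
to separate jets by M.~Musta\c t\u a and K.~Schwede~\cite{MS14} and by
Murayama~\cite{Mur18}. In mixed characteristic we replace the Frobenius map by
finite covers, as in~\cite{BMP23}, relying on theorems of
Y.~Andr\'e~\cite{And18} and B.~Bhatt~\cite{Bha20}.

Section~\ref{section:prelims} fixes the notation and states the results that
we quote. Theorems~\ref{theorem:local} and~\ref{theorem:comparison} are proved
in Section~\ref{section:proof}. Theorem~\ref{theorem:points} and
Corollary~\ref{corollary:kodaira} are deduced in Section~\ref{section:cor}.
After recalling adjoints and transforms in Section~\ref{section:prelimsII}, we
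prove Theorem~\ref{theorem:adjoints} in Section~\ref{section:adjoints}, which
ends with the example mentioned above.

\section{Preliminaries}
\label{section:prelims}

Rings are noetherian, with the exception of big Cohen-Macaulay algebras. In
this section $(T,\frakn)$ is a local ring, and $V$ and $X$ denote regular
integral schemes that are projective over $T$. The \emph{closed fibre} of a
$T$-scheme is its fibre over $\frakn$. Every point of a proper $T$-scheme
specializes to a point of the closed fibre.

\subsection{Divisors}
A reduced divisor on $V$ has \emph{simple normal crossings} if, at each point,
it is defined by a product of distinct members of a regular system of
parameters. It is enough to check this at the points of the closed fibre.

A $\QQ$-divisor $L$ on $V$ is \emph{nef} if it has non-negative degree on every
curve in the closed fibre. It is \emph{big} if $L-G$ is ample for some effective
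$\QQ$-divisor $G$. Ampleness can be tested on the closed
fibre~\cite[(4.7.1)]{EGA}, so, by Kleiman's criterion, the sum of a nef and an
ample $\QQ$-divisor is ample. Consequently, if $L$ is nef and big, there is an
effective integral divisor $G$ such that $L-\frac1N G$ is ample for all
$N \gg 0$.

\begin{lemma}
\label{lemma:negativity}
Let $\pi : Y \to X$ be a tower and $L$ a nef $\QQ$-divisor on $Y$.
\begin{enumerate}
\item \label{lemma:negativity:ineq}
$\up{L} \leq \pi^*\up{\pi_*L}$.
\item \label{lemma:negativity:big}
If $X = \Spec T$, then $L$ is big.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lemma:negativity:ineq}: It suffices to show that $L \leq \pi^*\pi_*L$.
Taking limits and multiples, we may assume that $L$ is integral and very
ample. If a rational function $\phi$ satisfies $\divisor_Y(\phi)+L \geq 0$,
then pushing forward and pulling back gives
$\divisor_Y(\phi)+\pi^*\pi_*L \geq 0$. These functions generate $\calO_Y(L)$,
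so $\calO_Y(L) \subseteq \calO_Y(\pi^*\pi_*L)$.

\eqref{lemma:negativity:big}: Let $H$ be an ample integral divisor and $m>0$ an
integer such that $mL$ is integral. Since $\pi$ is birational and $X$ is affine,
$\calO_Y(mL-H)$ has a non-zero global section. If $G$ is its divisor of zeros,
then $L-\frac1m G$ is ample.
\end{proof}

\begin{remark}
\label{remark:basechange}
Let $Y \to X$ be a tower and $L$ a nef adapted $\QQ$-divisor on $Y$. Each of
the following base changes gives a tower of the same length on which $L$ is nef
and adapted, and each commutes with rounding up $L$.
\begin{enumerate}
\item Base change to $\Spec \calO_{X,x}$, for any $x \in X$. Here $L$ remains nef
because it is a limit of ample $\QQ$-divisors.
\item Base change to the completion $\widehat{T}$, when $X = \Spec T$. The
closed fibres of the $X_j$ and of the $C_j$ do not change, and neither do the
completed local rings at their points. Regularity and simple normal crossings
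can be checked at these points.
\end{enumerate}
\end{remark}

\subsection{Cohomology}
Let $\sigma : X' \to X$ be the blow-up along a connected regular closed
subscheme of codimension $c \geq 2$ with ideal sheaf $\calI$, and let $E$ be the
exceptional divisor. Then $\sigma_*\calO_{X'}(-kE) = \calI^{\max\{k,0\}}$ for
every integer $k$, and
\begin{equation}
\label{equation:oneblowup}
R^i\sigma_*\calO_{X'}(-kE) = 0 \quad\text{for all } i>0 \text{ and } k \geq 1-c.
\end{equation}
The relative canonical divisor of $\sigma$ is $(c-1)E$. Adding the pull-backs of
these divisors gives the relative canonical divisor $K_{Y/X}$ of a tower
$\pi : Y \to X$. It is compatible with the base changes of
Remark~\ref{remark:basechange}. By~\eqref{equation:oneblowup} and the
projection formula,
\begin{equation}
\label{equation:rational}
\mathbf{R}\pi_*\calO_Y(K_{Y/X}) = \calO_X.
\end{equation}
If $X = \Spec T$, we set $\omega_Y = \calO_Y(K_{Y/X})$. If $T$ is complete, its
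dualizing complex gives each $V$ an invertible canonical sheaf $\omega_V$, and
$\omega_Y = (\pi^*\omega_X)(K_{Y/X})$. The two conventions agree when both apply.

The next statement is a standard consequence of the theorem on formal
functions.

\begin{lemma}
\label{lemma:formal}
Let $\calF$ be a coherent sheaf on $V$ such that the closed fibre of its support
has dimension at most $a$. Then $\homology^i(V,\calF)=0$ for all $i>a$. If this
closed fibre is empty, then $\calF=0$.
\end{lemma}

\begin{theorem}
\label{theorem:quoted}
Suppose that $T$ is complete. Let $n = \dim V$ and let $Z$ be the closed fibre
of $V$.
\begin{enumerate}
\item \label{theorem:quoted:duality}
\cite[Theorem, p.~188]{Lip78}
For a coherent sheaf $\calF$ on $V$, the module $\Ext^i_V(\calF,\omega_V)$ is
the Matlis dual of $\homology^{n-i}_Z(V,\calF)$, naturally in $\calF$.
\item \label{theorem:quoted:kv}
\cite{Mur25}
Suppose that $\QQ \subseteq T$. If $L$ is a nef and big $\QQ$-divisor on $V$
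whose fractional part has simple normal crossings support, then
$\homology^i(V,\omega_V(\up{L}))=0$ for all $i>0$.
\end{enumerate}
\end{theorem}

\subsection{Finite covers and traces}
Suppose that $T$ is complete. Let $K$ be the function field of $V$ and fix an
algebraic closure of $K$. The symbol $K'$ always denotes a finite extension of
$K$ inside it. The normalization $g : V' \to V$ of $V$ in $K'$ is finite, since
$V$ is excellent. For a $\QQ$-divisor $D$ on $V$, define coherent sheaves
\[
\calF_{K'}(D) := g_*\calO_{V'}(-\up{g^*D})
\quad\text{and}\quad
\Omega_{K'}(D) := \mathscr{H}\!om_V(\calF_{K'}(D), \omega_V).
\]
The non-zero local sections of $\calF_{K'}(D)$ are the $\phi \in K'$ with
$\divisor(\phi) \geq g^*D$. These sheaves increase with $K'$, and
$\calF_K(D) = \calO_V(-\up{D})$. The sheaf $\Omega_{K'}(D)$ is reflexive.
Dualizing the inclusion $\calF_K(D) \subseteq \calF_{K'}(D)$ gives the
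\emph{trace map}
\[
\Tr_{K'} : \Omega_{K'}(D) \longrightarrow \omega_V(\up{D}).
\]
These constructions are local on $V$.

\begin{theorem}[{Bhatt~\cite{Bha20}; see~\cite[Corollary~3.7]{BMP23}}]
\label{theorem:bhatt}
Let $T$ be an excellent local ring of residue characteristic $p>0$. Let $S$ be an
integral proper $T$-scheme with closed fibre $Z$, and $\calL$ an ample
invertible sheaf on $S$. Then
\[
\varinjlim \homology^j_Z(S, g_*g^*\calL^{-1}) = 0
\quad\text{for all } j < \dim S,
\]
where $g : S' \to S$ runs over the normalizations of $S$ in the finite
extensions of its function field inside a fixed algebraic closure.
\end{theorem}

An algebra $B$ over a local ring $A$ is a \emph{big Cohen-Macaulay algebra} if
every system of parameters of $A$ is a regular sequence on $B$; this includes
the condition that it generates a proper ideal of $B$.

\begin{theorem}[{\cite{HH92}, \cite{And18}}]
\label{theorem:bigcm}
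Every excellent local domain of positive residue characteristic has a big
Cohen-Macaulay algebra. A big Cohen-Macaulay algebra over a regular local ring
is faithfully flat.
\end{theorem}

\section{Proofs of Theorems~\protect{\ref{theorem:local}}
and~\protect{\ref{theorem:comparison}}}
\label{section:proof}

\begin{setup}
\label{setup:main}
Let $T$, $X$, $\pi : Y \to X$, $s$ and $L$ be as in
Theorem~\ref{theorem:comparison}, and let $r$ be the length of the tower. Put
\[
M = \pi_*L, \qquad \calA = \omega_Y(\up{L}), \qquad \calB = \omega_X(\up{M}).
\]
Let $W \subseteq X$ be the union of the images of the centres, and
$U = X \minus W$. Then $\pi$ is an isomorphism over $U$, and the closed fibre of
$W$ has dimension at most $s$. Each $X_j \to X$ is an isomorphism over the
points of codimension at most one, so $W$ has codimension at least two.
\end{setup}

\begin{discussion}
\label{discussion:sequence}
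Assume Setup~\ref{setup:main}. By
Lemma~\ref{lemma:negativity}\eqref{lemma:negativity:ineq},
$\calA \subseteq \omega_Y(\pi^*\up{M})$. By~\eqref{equation:rational}, the
derived push-forward of the larger sheaf is $\calB$. This gives the maps
\[
\theta_i : \homology^i(Y,\calA) \longrightarrow \homology^i(X,\calB)
\]
of Theorem~\ref{theorem:comparison}. It also gives an exact sequence
\begin{equation}
\label{equation:Q}
0 \to \pi_*\calA \to \calB \to \calQ \to 0,
\end{equation}
which plays the role of the Matlis dual of~\eqref{equation:KK}. The map
$\pi_*\calA \to \calB$ is the identity on $U$, so $\calQ$ is supported on $W$.

Write $\varepsilon_i : \homology^i(X,\pi_*\calA) \to \homology^i(Y,\calA)$ for
the edge map of the Leray spectral sequence. By its naturality,
$\theta_i\varepsilon_i$ is induced by the inclusion in~\eqref{equation:Q}. For
$i>s$ we have $\homology^i(X,\calQ)=0$ by Lemma~\ref{lemma:formal}, and hence an
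exact sequence
\begin{equation}
\label{equation:long}
\homology^{i-1}(X,\calQ) \xrightarrow{\ \partial_i\ }
\homology^i(X,\pi_*\calA) \xrightarrow{\ \theta_i\varepsilon_i\ }
\homology^i(X,\calB) \to 0.
\end{equation}
We will show that $\varepsilon_i$ is surjective and that
$\varepsilon_i\partial_i=0$. Only the first of these uses the induction
hypothesis.
\end{discussion}

\begin{lemma}
\label{lemma:edge}
Assume Setup~\ref{setup:main}, and that Theorem~\ref{theorem:local} holds for
all towers of length $r$. Then $\varepsilon_i$ is surjective for all $i>s$.
\end{lemma}

\begin{proof}
Let $b>0$. Let $x$ be a point, not necessarily closed, of the closed fibre of
$X$ such that $(R^b\pi_*\calA)_x \neq 0$. This stalk is the $b$-th cohomology
of $\calA$ on $Y \times_X \Spec\calO_{X,x}$. By
Remark~\ref{remark:basechange} and Theorem~\ref{theorem:local} for the ring
$\calO_{X,x}$, some centre $C_j$ has a fibre over $x$ of dimension at least $b$.
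Hence there is a point $y \in C_j$ over $x$ such that $\kappa(y)$ has
transcendence degree at least $b$ over $\kappa(x)$. The point $y$ lies in the
closed fibre of $C_j$, which is of finite type over the residue field of $T$.
Therefore
\[
b + \dim\overline{\{x\}} \leq \dim\overline{\{y\}} \leq s.
\]
Thus the closed fibre of the support of $R^b\pi_*\calA$ has dimension at most
$s-b$, and is empty if $b>s$. By Lemma~\ref{lemma:formal},
$\homology^a(X,R^b\pi_*\calA)=0$ whenever $b>0$ and $a+b>s$. The assertion
follows from the Leray spectral sequence.
\end{proof}

The next lemma is a uniform version of the known fact that simple normal
crossings pairs with coefficients less than one are strongly $F$-regular, or
BCM-regular in mixed characteristic; compare~\cite{MST22}. We include a proof
because we need one perturbation that works at all points and for all covers.

\begin{lemma}
\label{lemma:surjective}
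Assume Setup~\ref{setup:main}, and that $T$ has positive residue characteristic.
Let $G$ be an effective integral divisor on $X$. Then for all $N \gg 0$ we have
$\up{M-\frac1N G} = \up{M}$, and
\[
\Tr_{K'} : \Omega_{K'}\left(M-\tfrac1N G\right) \longrightarrow \calB
\]
is surjective for every $K'$.
\end{lemma}

\begin{proof}
The order of $G$ at the points of $X$ is bounded. Indeed, since $X$ is
excellent, every integral closed subscheme has a dense open subset on which it
is regular and on which the initial form of $G$ along it vanishes nowhere. The
order is constant there, and noetherian induction applies. Let $b$ be a bound
for the orders, and $m>0$ an integer such that $mM$ is integral. We show that
every $N>mb$ works. The coefficients of $\up{M}-M+\frac1N G$ lie between $0$ and
$\frac{m-1}{m}+\frac bN<1$, which gives the first assertion.

For the second, it suffices to show that the inclusion
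\begin{equation}
\label{equation:inclusion}
\calO_X(-\up{M}) \subseteq \calF_{K'}\left(M-\tfrac1N G\right)
\end{equation}
splits at each closed point $x \in X$. Let $(A,\frakm_A)$ be the local ring at
$x$. Since $L$ is adapted, there is a regular system of parameters
$x_1, \ldots, x_n$ of $A$ such that
\[
\up{M}-M = \sum_{k=1}^n \frac{a_k}{m}\divisor(x_k), \qquad 0 \leq a_k<m,
\]
on $\Spec A$. Let $c \in A$ be an equation of $G$. A splitting for a larger field
restricts to a splitting for $K'$. Hence we may assume that $K'$ contains
elements $y_k$ and $\gamma$ with $y_k^m=x_k$ and $\gamma^N=c$. Let $A'$ be the
integral closure of $A$ in $K'$, and put
\[
u = y_1^{a_1}\cdots y_n^{a_n}\gamma \in A'.
\]
If $h \in K$ is a local equation of $\up{M}$, then the stalk
of~\eqref{equation:inclusion} at $x$ is $hA \subseteq hu^{-1}A'$. This is
isomorphic to the $A$-linear map $A \to A'$ that sends $1$ to $u$.

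Suppose that this map does not split. Since $A'$ is a finite $A$-module and
$\homology^n_{\frakm_A}(A)$ is the injective hull of the residue field, the
induced map $\homology^n_{\frakm_A}(A) \to \homology^n_{\frakm_A}(A')$ is not
injective. It therefore kills the socle, that is,
\begin{equation}
\label{equation:socle}
\left[\frac{u}{x_1\cdots x_n}\right] = 0
\quad\text{in } \homology^n_{\frakm_A}(A').
\end{equation}
The localization of $A'$ at a maximal ideal has dimension $n$, by going down. Let
$B$ be a big Cohen-Macaulay algebra over it (Theorem~\ref{theorem:bigcm}). Since
$x_1, \ldots, x_n$ is a regular sequence on $B$, \eqref{equation:socle} implies
that $u \in (y_1^m, \ldots, y_n^m)B$.

Let $A_1 = A[y_1, \ldots, y_n]$. It is a regular local ring with maximal ideal
$\frakm_1 = (y_1, \ldots, y_n)$, and is free over $A$ on the monomials in the
$y_k$ with all exponents less than $m$. The algebra $B$ is big Cohen-Macaulay
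over $A_1$, and hence faithfully flat over it. Therefore
\[
\gamma \in
\bigl((y_1^m, \ldots, y_n^m) :_{A_1} y_1^{a_1}\cdots y_n^{a_n}\bigr)B
\subseteq \frakm_1B,
\]
and so $c = \gamma^N \in \frakm_1^NB \cap A_1 = \frakm_1^N$. The projection of
$A_1$ onto the summand $A \cdot 1$ maps $\frakm_1^N$ into
$\frakm_A^{\up{N/m}}$. Hence $c$ has order at least $N/m>b$, contrary to the
choice of $b$.
\end{proof}

\begin{lemma}
\label{lemma:stable}
Assume Setup~\ref{setup:main}, and that $T$ has residue characteristic $p>0$.
Let $D$ be an ample $\QQ$-divisor on $Y$ and $i>0$. Then
\[
\bigcap_{K'} \image\left(\homology^i(Y,\Omega_{K'}(D))
\xrightarrow{\ \Tr_{K'}\ } \homology^i(Y,\omega_Y(\up{D}))\right) = 0.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the closed fibre of $Y$ and $j = \dim Y-i$. We first show that
\begin{equation}
\label{equation:limit}
\varinjlim_{K'} \homology^j_Z(Y,\calF_{K'}(D)) = 0.
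\end{equation}
Cohomology with supports commutes with directed unions of sheaves on $Y$.
Suppose that $K$ has characteristic $p$, and let $q$ be a power of $p$. The
$q$-th power map identifies the union of the $\calF_{K'}(D)$ for
$K' \subseteq K^{1/q}$ with $\calO_Y(-\up{qD})$, as sheaves of abelian groups.
By Theorem~\ref{theorem:quoted}\eqref{theorem:quoted:duality} and Serre
vanishing, $\homology^j_Z(Y,\calO_Y(-\up{qD}))=0$ for $q \gg 0$. Thus, in this
case, the Frobenius map already kills every element of
$\homology^j_Z(Y,\calF_K(D))$, which is the only consequence
of~\eqref{equation:limit} that we use.

In general, choose $m>0$ such that $mD$ is integral, and adjoin to $K$ the
$m$-th roots of local equations of $mD$ on a finite open cover of $Y$. On the
normalization $S$ of $Y$ in the resulting field, $D$ pulls back to an ample
Cartier divisor. Theorem~\ref{theorem:bhatt}, applied to this divisor on $S$,
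gives~\eqref{equation:limit}.

Now let $\alpha$ belong to the intersection. By
Theorem~\ref{theorem:quoted}\eqref{theorem:quoted:duality}, we may regard
\[
\alpha \in \homology^i(Y,\omega_Y(\up{D})) = \Ext^i_Y(\calF_K(D),\omega_Y)
\]
as a linear map from $\homology^j_Z(Y,\calF_K(D))$ to the injective hull of the
residue field of $T$. The map induced by $\Tr_{K'}$ factors as
\[
\homology^i(Y,\Omega_{K'}(D)) \to \Ext^i_Y(\calF_{K'}(D),\omega_Y) \to
\Ext^i_Y(\calF_K(D),\omega_Y).
\]
By the naturality of duality, $\alpha$ factors through
$\homology^j_Z(Y,\calF_{K'}(D))$ for every $K'$. Each element of
$\homology^j_Z(Y,\calF_K(D))$ maps to zero in one of these modules,
by~\eqref{equation:limit}. Hence $\alpha=0$.
\end{proof}

\begin{proposition}
\label{proposition:connecting}
Assume Setup~\ref{setup:main}. Then $\varepsilon_i\partial_i=0$ for all $i>s$.
\end{proposition}

\begin{proof}
If $i>s+1$, then $\homology^{i-1}(X,\calQ)=0$ by Lemma~\ref{lemma:formal}. If
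$\QQ \subseteq T$, then $\homology^i(Y,\calA)=0$ by
Theorem~\ref{theorem:quoted}\eqref{theorem:quoted:kv}. So we may assume that
$i=s+1$ and that $T$ has positive residue characteristic.

Choose an effective integral divisor $G$ on $Y$ such that $L-\frac1N G$ is ample
for all $N \gg 0$. Fix $N$ so large that $D := L-\frac1N G$ is ample, that
$\up{D}=\up{L}$, and that the conclusion of Lemma~\ref{lemma:surjective} holds
for the divisor $\pi_*G$. Note that $\pi_*D = M-\frac1N\pi_*G$.

Let $K'$ be arbitrary. Put $\calA' = \Omega_{K'}(D)$ on $Y$ and
$\calB' = \Omega_{K'}(\pi_*D)$ on $X$. Over $U$, the morphism $\pi$ identifies
$\pi_*\calA'$ with $\calB'$, compatibly with the traces. Since $\calB'$ is
reflexive and $W$ has codimension at least two, this identification extends to
a map $\pi_*\calA' \to \calB'$. The map is injective because $\pi_*\calA'$ is
torsion-free, and its cokernel $\calQ'$ is supported on $W$. We obtain a
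commutative diagram with exact rows
\begin{equation}
\label{equation:diagram}
\begin{tikzcd}
0 \arrow[r] & \pi_*\calA' \arrow[r] \arrow[d, "\pi_*\Tr_{K'}"]
& \calB' \arrow[r] \arrow[d, "\Tr_{K'}"]
& \calQ' \arrow[r] \arrow[d, "\psi"] & 0 \\
0 \arrow[r] & \pi_*\calA \arrow[r] & \calB \arrow[r] & \calQ \arrow[r] & 0.
\end{tikzcd}
\end{equation}
(The left square commutes because it does so on $U$ and $\calB$ is torsion-free.)

The middle vertical map is surjective by the choice of $N$. Hence $\psi$ is
surjective. Its kernel is supported on $W$, so
$\homology^{s+1}(X,\ker\psi)=0$ by Lemma~\ref{lemma:formal}. Therefore the left
vertical map in the commutative diagram
\[
\begin{tikzcd}
\homology^s(X,\calQ') \arrow[r] \arrow[d]
& \homology^{s+1}(X,\pi_*\calA') \arrow[r] \arrow[d]
& \homology^{s+1}(Y,\calA') \arrow[d, "\Tr_{K'}"] \\
\homology^s(X,\calQ) \arrow[r, "\partial_{s+1}"]
& \homology^{s+1}(X,\pi_*\calA) \arrow[r, "\varepsilon_{s+1}"]
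& \homology^{s+1}(Y,\calA)
\end{tikzcd}
\]
is surjective. It follows that the image of $\varepsilon_{s+1}\partial_{s+1}$
lies in the image of the right vertical map. This holds for every $K'$, with
the same ample $\QQ$-divisor $D$. By Lemma~\ref{lemma:stable},
$\varepsilon_{s+1}\partial_{s+1}=0$.
\end{proof}

\begin{remark}
Diagram~\eqref{equation:diagram} is the counterpart of the diagram for $cF^e$
in~\cite[Section~3]{KK23}. We never need its left vertical map to be surjective.
This is why the theorems carry no hypothesis on test ideals or on Rees algebras.
\end{remark}

\begin{proof}[Proof of Theorems~\protect{\ref{theorem:local}}
and~\protect{\ref{theorem:comparison}}]
We first show that Theorem~\ref{theorem:local} for towers of length $r$ implies
Theorem~\ref{theorem:comparison} for towers of length $r$. Assume
Setup~\ref{setup:main} and let $i>s$. By~\eqref{equation:long}, $\theta_i$ is
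surjective. By Lemma~\ref{lemma:edge}, $\varepsilon_i$ is surjective, so
\[
\ker\theta_i = \varepsilon_i\bigl(\ker(\theta_i\varepsilon_i)\bigr)
= \image(\varepsilon_i\partial_i).
\]
This is zero by Proposition~\ref{proposition:connecting}.

It remains to prove Theorem~\ref{theorem:local}, which we do by induction on
$r$, for all $R$ and $s$ at once. If $r=0$, then $Y$ is affine. Let $r \geq 1$.
By Remark~\ref{remark:basechange} and faithfully flat base change, we may assume
that $R$ is complete. Write $L_j$ for the push-forward of $L$ to $X_j$. By
Lemma~\ref{lemma:negativity}\eqref{lemma:negativity:big}, $L$ is big. The tower
$Y \to X_1$ has length $r-1$, so the induction hypothesis and the previous
paragraph, with $T=R$, give
\begin{equation}
\label{equation:firstblowup}
\homology^i(Y,\omega_Y(\up{L})) \simeq
\homology^i(X_1,\omega_{X_1}(\up{L_1})) \quad\text{for all } i>s.
\end{equation}
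If $C_0$ is empty, then $X_1$ is affine and we are done. Otherwise $C_0$ is
connected, of some codimension $c \geq 2$. Let $E$ be the exceptional divisor of
$\sigma : X_1 \to \Spec R$. Pushing the inequality of
Lemma~\ref{lemma:negativity}\eqref{lemma:negativity:ineq} for $Y \to \Spec R$
forward to $X_1$, we get $\up{L_1} \leq \sigma^*\up{L_0}$. The two sides agree
away from $E$, and $\up{L_0}$ is principal. Hence $\up{L_1} \sim -kE$ for some
$k \geq 0$, and
\[
\omega_{X_1}(\up{L_1}) \simeq \calO_{X_1}(-(k+1-c)E).
\]
By~\eqref{equation:oneblowup}, the right side of~\eqref{equation:firstblowup} is
zero.
\end{proof}

\section{Corollaries}
\label{section:cor}

We now specialize to blow-ups at closed points. These are isomorphisms in
dimension one, so we assume that the dimension is at least two. A sequence of
such blow-ups is then a tower, with $s=0$.

\begin{proof}[Proof of Theorem~\protect{\ref{theorem:points}}]
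If a regular scheme is blown up at a closed point, the union of the exceptional
divisor and the strict transform of a simple normal crossings divisor has simple
normal crossings. Hence the exceptional divisor of each $X_j \to \Spec R$ has
simple normal crossings, and $L$ is adapted. Apply Theorem~\ref{theorem:local}
with $s=0$. For the last assertion, note that $I\calO_Y$ is generated by global
sections and is therefore nef.
\end{proof}

\begin{proof}[Proof of Corollary~\protect{\ref{corollary:kodaira}}]
Write $\pi : Y \to X$. By Theorem~\ref{theorem:comparison} with $s=0$, it
suffices to show that $\pi_*L$ is ample (respectively, nef and big) whenever $L$
is so.

Let $L$ be an ample $\QQ$-divisor on $Y$ and $H$ an ample integral divisor on
$X$. For some $m>0$, the divisor $mL-\pi^*H$ is integral and has no base points.
Then the base locus of $m\pi_*L-H$ is finite, so this divisor is nef. Hence
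$\pi_*L$ is ample. Taking limits, we see that $\pi_*$ preserves nefness. Since it
also preserves effectivity, it preserves bigness. Finally, the nef and big
invertible sheaves on $\PP^n$ are the $\calO(k)$ with $k>0$, and these satisfy
the hypothesis.
\end{proof}

The next corollary says that the analogue of~\eqref{equation:KK} on $Y$ is exact
for every finitely supported ideal, with no Cohen-Macaulay hypothesis on the
Rees algebra.

\begin{corollary}
\label{corollary:dual}
Let $(R,\frakm)$ be a regular local ring of dimension $d \geq 2$, and
$Y \to \Spec R$ a composite of blow-ups at closed points, with closed fibre $Z$.
Let $I$ be an $\frakm$-primary ideal with $I\calO_Y = \calO_Y(-F)$ for a divisor
$F$. Then, for each $n \geq 1$, we have $\homology^i(Y,\calO_Y(nF))=0$ for
$0<i<d-1$, and there is an exact sequence
\[
0 \to \homology^{d-1}(Y,\calO_Y(nF)) \to \homology^d_\frakm(R) \to
\homology^d_Z(Y,\calO_Y(nF)) \to 0.
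\]
\end{corollary}

\begin{proof}
Theorem~\ref{theorem:points} and
Theorem~\ref{theorem:quoted}\eqref{theorem:quoted:duality}, applied over
$\widehat{R}$, show that $\homology^i_Z(Y,\calO_Y(nF))=0$ for $i<d$. The scheme
$Y \minus Z$ is the punctured spectrum of $R$, so
$\homology^i(Y \minus Z,\calO_Y(nF)) = \homology^{i+1}_\frakm(R)$ for $i>0$.
Moreover $\homology^d(Y,\calO_Y(nF))=0$ by Lemma~\ref{lemma:formal}. Both
assertions follow from the long exact sequence of cohomology with supports in
$Z$.
\end{proof}

\section{Preliminaries, II}
\label{section:prelimsII}

In this section and the next, $(R,\frakm)$ is a regular local ring of dimension
$d \geq 2$. We write $X$ for the blow-up of $\frakm$, $E$ for its exceptional
divisor, and $\calO_X(1) = \frakm\calO_X = \calO_X(-E)$. Thus
$\omega_X = \calO_X(1-d)$.

\subsection{Adjoints and transforms}
Let $I$ be a non-zero ideal. If $Y \to \Spec R$ is a tower such that $I\calO_Y$
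is invertible, then the \emph{adjoint} of $I$ is given by
\[
\widetilde{I} = \homology^0(Y, I\omega_Y) \subseteq R;
\]
see~\cite[Section~1]{Lip94}. It does not depend on $Y$, and taking adjoints
preserves inclusions.

The \emph{order} $e = \ord(I)$ is the largest integer with
$I \subseteq \frakm^e$. There is a unique ideal sheaf $\calI$ on $X$ such that
$I\calO_X = \calI(e)$. For a closed point $x \in X$, the ideal $I^x := \calI_x$
of the $d$-dimensional regular local ring $\calO_{X,x}$ is the \emph{transform}
of $I$ at $x$. Transforms at the closed points of further blow-ups are defined
by iteration.

Suppose that $I$ is $\frakm$-primary and finitely supported. Let
$Y \to \Spec R$ be a composite of $r$ blow-ups at closed points with
$I\calO_Y = \calO_Y(-F)$. It factors through a morphism $\rho : Y \to X$. We can
write
\[
F = e\rho^*E+F',
\]
where $F'$ is effective and $\rho$-exceptional and
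$\calI\calO_Y = \calO_Y(-F')$. Hence each $I^x$ is finitely supported and is made
invertible by fewer than $r$ blow-ups. The sheaf
$\calK := \rho_*\calO_Y(K_{Y/X}-F')$ is an ideal sheaf, with stalks
$\calK_x = \widetilde{I^x}$ at the closed points, and $\calO_X/\calK$ is
supported at finitely many closed points. By the projection formula,
\begin{equation}
\label{equation:K}
\rho_*(I\omega_Y) = \calK(e-d+1)
\quad\text{and}\quad
\widetilde{I} = \homology^0(X,\calK(e-d+1)).
\end{equation}

\subsection{Castelnuovo-Mumford regularity}
We regard $X$ as a closed subscheme of $\PP^{d-1}_R$. The usual proof of the
Castelnuovo-Mumford lemma by the Koszul complex works over any noetherian ring,
and gives the following.

\begin{lemma}
\label{lemma:regularity}
A coherent sheaf $\calF$ on $X$ with $\homology^i(X,\calF(-i))=0$ for all $i>0$
is generated by its global sections.
\end{lemma}

\section{Proof of Theorem~\protect{\ref{theorem:adjoints}}}
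\label{section:adjoints}

We keep the notation of Section~\ref{section:prelimsII}. The second vanishing in
the next lemma uses Theorem~\ref{theorem:points} for $\QQ$-divisors.

\begin{lemma}
\label{lemma:twotwists}
Let $I$ be an $\frakm$-primary finitely supported ideal of order $e$. Then
\[
\homology^1(X,\calK(e-d+1)) = 0 = \homology^1(X,\calK(e-d)).
\]
\end{lemma}

\begin{proof}
For every sheaf $\calF$ on $Y$, the edge map
$\homology^1(X,\rho_*\calF) \to \homology^1(Y,\calF)$ is injective. So the first
vanishing follows from~\eqref{equation:K} and Theorem~\ref{theorem:points}.

Let $\delta>0$ be a small rational number and $L = -(1-\delta)F$. Then $L$ is nef
and exceptional, and
\[
\up{L} = -F+F_{\mathrm{red}} \leq -F+\rho^*E.
\]
The difference between the two sides is $\rho$-exceptional. Hence
\[
\rho_*\omega_Y(\up{L}) \subseteq \rho_*\omega_Y(-F+\rho^*E) = \calK(e-d),
\]
with quotient supported at finitely many closed points. The smaller sheaf has no
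first cohomology, by Theorem~\ref{theorem:points}. Therefore neither has the
larger one.
\end{proof}

\begin{proposition}
\label{proposition:onestep}
Let $I$ be an $\frakm$-primary finitely supported ideal of order $e$. Then:
\begin{enumerate}
\item \label{proposition:onestep:transform}
$\ord(\widetilde{I}) = \max\{e-d+1,0\}$, and
$(\widetilde{I})^x = \widetilde{I^x}$ for every closed point $x \in X$.
\item \label{proposition:onestep:length}
$\length(R/\widetilde{I}) = \binom{e}{d} +
\sum_x [\kappa(x):R/\frakm]\,
\length_{\calO_{X,x}}\bigl(\calO_{X,x}/\widetilde{I^x}\bigr)$,
where $x$ runs over the closed points of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{proposition:onestep:transform}:
Suppose first that $e \geq d-1$, and put $\calF = \calK(e-d+1)$. By
Lemma~\ref{lemma:twotwists}, $\homology^1(X,\calF(-1))=0$. Let
$2 \leq i \leq d-1$. Since $\calO_X/\calK$ has finite support,
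\[
\homology^i(X,\calF(-i)) = \homology^i(X,\calO_X(e-d+1-i)).
\]
This is zero by~\eqref{equation:oneblowup}, because $e-d+1-i \geq 1-d$.
Cohomology in degrees $i \geq d$ vanishes by Lemma~\ref{lemma:formal}. Hence
$\calF$ is generated by global sections (Lemma~\ref{lemma:regularity}).
By~\eqref{equation:K}, this means that
\[
\widetilde{I}\calO_X = \calK(e-d+1).
\]
As $\calK$ is trivial at the generic point of $E$, both assertions follow. In
particular, if $e=d-1$, then $\widetilde{I}=R$ and $\calK=\calO_X$.

If $e<d-1$, apply this last statement to $\frakm^{d-1-e}I$. This ideal is
contained in $I$, has order $d-1$, and has the same transforms as $I$. We again
get $\widetilde{I}=R$ and $\calK=\calO_X$.

\eqref{proposition:onestep:length}:
By~\eqref{equation:K} and Lemma~\ref{lemma:twotwists}, there is an exact sequence
\[
0 \to \widetilde{I} \to \frakm^{\max\{e-d+1,0\}} \to
\bigoplus_x \calO_{X,x}/\widetilde{I^x} \to 0.
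\]
The ideal in the middle has colength $\binom{e}{d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\protect{\ref{theorem:adjoints}}]
Everything is clear for $I=R$, so assume that $I$ is $\frakm$-primary.

\eqref{theorem:adjoints:skoda}:
We follow the argument of~\cite[Section~2]{Lip94}. The faithfully flat extension
$R \to R[t]_{\frakm R[t]}$ takes blow-ups at closed points to blow-ups at closed
points, and commutes with forming $\homology^0(Y,I^n\omega_Y)$. So we may assume
that $R/\frakm$ is infinite. Then $I$ has a reduction $(a_1, \ldots, a_d)$, and
the $a_k$ generate $I\calO_Y$. Their Koszul complex gives an exact sequence
\[
0 \to I^{n-d}\omega_Y \to \cdots \to
(I^{n-2}\omega_Y)^{\oplus\binom{d}{2}} \to
(I^{n-1}\omega_Y)^{\oplus d} \to I^n\omega_Y \to 0.
\]
If $n \geq d$, none of the terms has higher cohomology, by
Theorem~\ref{theorem:points}. The sequence of global sections is therefore exact,
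and
\[
\widetilde{I^n} = (a_1, \ldots, a_d)\widetilde{I^{n-1}} \subseteq
I\,\widetilde{I^{n-1}} \subseteq \widetilde{I^n}.
\]

\eqref{theorem:adjoints:transform} and~\eqref{theorem:adjoints:length}:
We use induction on $r$, proving also that $\widetilde{I}\calO_Y$ is invertible.
Each of $P_2, \ldots, P_r$ lies over exactly one closed point $x \in X$. Those
over a given $x$ are the centres of a sequence of fewer than $r$ blow-ups of
$\Spec\calO_{X,x}$ that makes $I^x$ invertible. The assertions follow from
Proposition~\ref{proposition:onestep} and the induction hypothesis for the ideals
$I^x$.
\end{proof}

We end by showing that Theorem~\ref{theorem:local} fails for $i=s=1$, even when
$L$ is exceptional. In particular, Theorem~\ref{theorem:points} for
$\QQ$-divisors does not extend to blow-ups along curves. The example is a local
version of the one that P.~Cascini and H.~Tanaka~\cite{CT18} gave on rational
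surfaces. We do not know whether the range in Theorem~\ref{theorem:local} is
sharp for $s \geq 2$.

\begin{example}
\label{example:sharp}
Let $\Bbbk$ be a field of characteristic $p>0$, let $R$ be the local ring of
$\mathbb{A}^3_\Bbbk$ at the origin, and put $\nu = p^2+p+1$. The plane
$E = \PP^2_\Bbbk$ contains $\nu$ points and $\nu$ lines defined over
$\mathbb{F}_p$. Each of these points $P$ lies on $p+1$ of the lines, and the lines
meet nowhere else. Let $f$ be the product of linear forms defining the lines, and
$I = (f)+\frakm^{\nu+1}$. Then $I\calO_X = \calI(\nu)$, where $\calI$ is the ideal
sheaf of the union of the lines.

\begin{enumerate}

\item We first make $\calI$ invertible. Blow up the $\nu$ points. Let $E'$ be the
strict transform of $E$ and $C_P \subseteq E'$ the exceptional curve over $P$. Up
to an invertible factor, $\calI$ becomes the ideal sheaf of the curve
$\Gamma = p\sum_P C_P+\sum \ell'$ on $E'$, where the $\ell'$ are the strict
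transforms of the lines. Near each point of $E'$ this ideal is $(z,u^aw^b)$, for
regular parameters $z,u,w$ such that $z$ defines $E'$ and every other exceptional
divisor through the point is defined by $u$ or $w$. If $a>0$, blowing up $(z,u)$
preserves this description along the strict transform of $E'$ and lowers $a$ by
one; elsewhere the ideal becomes invertible.

So we blow up each $C_P$, on the successive strict transforms of $E'$, a total of
$p$ times, and then each $\ell'$ once. This gives $\rho : Y \to X$ with
$\calI\calO_Y = \calO_Y(-F')$ invertible. All the centres of $Y \to \Spec R$ have
dimension at most one, and the exceptional divisor has simple normal crossings at
every stage.

\item Let $\delta>0$ be a small rational number and $c = (p^2+1-\delta)/\nu$. Put
$L = -c(\nu\rho^*E+F')$. This is a positive multiple of the divisor of the
invertible sheaf $I\calO_Y$, so it is nef. It is also exceptional and adapted. We
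have $\rho_*\omega_Y(\up{L}) = \calK'(p^2-2)$, where
\[
\calK' = \rho_*\calO_Y\bigl(K_{Y/X}-\down{(1-\delta)\rho^*E+cF'}\bigr)
\subseteq \calO_X.
\]
Away from the $\nu$ points, $\rho$ is the blow-up of disjoint regular curves.
Since $1-\delta+c<2$, the ideal sheaf $\calK'$ is trivial there.

\item Let $z,u,w$ be regular parameters of $X$ at $P$, with $z$ defining $E$. The
last blow-up of $C_P$ creates the monomial valuation $v$ with $v(z)=p+1$ and
$v(u)=v(w)=1$. Its coefficient in $K_{Y/X}$ is $p+2$, and $v(\calI)=p+1$. Since
$(p+1)(p^2+1) = p\nu+1$, we get, for small $\delta$,
\[
v(\calK') \geq \down{(p+1)(1-\delta+c)}-(p+2) \geq p-1.
\]
Hence $\calK'_P \subseteq (z)+(u,w)^{p-1}$.

\item Suppose that $\homology^1(Y,\omega_Y(\up{L}))=0$. Then
$\homology^1(X,\calK'(p^2-2))=0$, so $\homology^0(X,\calO_X(p^2-2))$ maps onto
$\bigoplus_P \calO_{X,P}/\calK'_P$. By the previous step,
$\homology^0(E,\calO_E(p^2-2))$ maps onto $\bigoplus_P \calO_{E,P}/(u,w)^{p-1}$.
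The source has dimension $\binom{p^2}{2} = (p^2+p)\binom{p}{2}$, while the target
has dimension $(p^2+p+1)\binom{p}{2}$. This is impossible, so
$\homology^1(Y,\omega_Y(\up{L})) \neq 0$.

\end{enumerate}
\end{example}

\end{document}
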